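\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\RR}{\mathscr R}
\newcommand{\Lop}{\mathbb L}
\newcommand{\Aop}{\mathbb A}
\newcommand{\levi}{\mathscr L}
\newcommand{\C}{\mathbb C}
\newcommand{\dee}{\partial}
\newcommand{\deebar}{\overline\partial}
\newcommand{\st}{\,:\,}
\newcommand{\eps}{\epsilon}
\newcommand{\w}{\wedge}
\numberwithin{equation}{section}

\begin{document}

\title[Beta integrals and the Leray transform]
{Beta integrals and the spectrum of the Leray transform for convex Reinhardt domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Barrett and Lanzani on the $L^2$-boundedness and essential spectrum of the Leray transform for a class of convex Reinhardt domains in $\C^2$. The eigenvalues of $\Lop^*\Lop$ are compared directly with Beta integrals. The comparison is uniform in the frequency, so that all parts of the essential spectrum are read off from a single formula.
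\end{abstract}

\maketitle

\section{Introduction}\label{S:int}

The Leray transform extends the Cauchy integral formula to convex domains in several variables. For a convex domain $D\subset\C^2$ with defining function $\rho$ it is
\begin{equation}\label{E:Lop}
\Lop f(w)=\frac1{(2\pi i)^2}\int_{bD}f(\zeta)\,
\frac{\iota^*(\dee\rho\w\deebar\dee\rho)(\zeta)}{[\dee\rho(\zeta)\bullet(\zeta-w)]^2},
\qquad w\in D,
\end{equation}
where $\iota:bD\to\C^2$ is the inclusion and $\bullet$ is the pairing of a form with a vector. Barrett and Lanzani \cite{BL} determined the essential spectrum of $\Lop^*\Lop$ for a class of Reinhardt domains whose boundaries may be Levi degenerate, or less than $C^2$-smooth, along the axes. Our purpose is to give a simpler proof of their theorem.

The class in question, $\RR$, consists of the domains
\begin{equation}\label{E:D}
D=\{(z_1,z_2)\st |z_1|<b_1,\ |z_2|<\phi(|z_1|)\},
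\end{equation}
where $\phi:[0,b_1]\to[0,b_2]$ is a decreasing homeomorphism, of class $C^2$ with $\phi''<0$ on $(0,b_1)$, such that for small $r\ge0$
\begin{equation}\label{E:ends}
\phi(r)=b_2-c_2r^{p_1}+\eps_1(r),\qquad
\phi^{-1}(r)=b_1-c_1r^{p_2}+\eps_2(r).
\end{equation}
Here $c_j>0$ and $p_j>1$. The function $\eps_j$ is $C^1$ for $r\ge0$ and $C^2$ for $r>0$, with $\eps_j(0)=\eps_j'(0)=0$ and $\eps_j''(r)=o(r^{p_j-2})$. Boundary points on the axes are disregarded in all integrals.

At a boundary point $\zeta$ off the axes, $D$ is osculated to second order by exactly one domain $\{A_1|z_1|^p+A_2|z_2|^p<1\}$ (see \S\ref{S:geo}). We call its exponent $p(\zeta)$, and we put $p(\zeta)=p_j$ when $\zeta_j=0$. A star denotes the conjugate exponent: $1/p+1/p^*=1$.

Let $d\sigma$ be surface measure, and let
\begin{equation}\label{E:levi}
|\levi|=-\frac{\iota^*(\dee\rho\w\deebar\dee\rho)}{|\nabla\rho|^2\,d\sigma}
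\end{equation}
be the norm of the Levi form. A rotation-invariant measure on $bD$ has {\em order $q$} if it is a positive continuous multiple of $|\levi|^{1-q}\,d\sigma$.

\begin{Thm}[{\cite[Theorem 1]{BL}}]\label{T:main}
Let $D\in\RR$, and let $\mu$ be a rotation-invariant measure of order $q$, where
\begin{equation}\label{E:q}
|q|<\min_{j=1,2}\left|\frac1{p_j}-\frac1{p_j^*}\right|^{-1}.
\end{equation}
Then $\Lop$ is bounded on $L^2(bD,\mu)$. If $\Lop^*_\mu$ denotes its adjoint there, then $\Lop_\mu^*\Lop$ has an orthogonal basis of eigenfunctions, and its essential spectrum is
\begin{equation}\label{E:spec}
\{0\}\cup\left\{\frac{\sqrt{p(\zeta)p^*(\zeta)}}2\st\zeta\in bD\right\}
\cup\{\lambda_{p_j,q,n}\st j=1,2,\ n\ge0\},
\end{equation}
where, writing $\beta=q(1/p-1/p^*)$,
\begin{equation}\label{E:lambda}
\lambda_{p,q,n}=
\frac{\Gamma\big(\frac{2n}p+1+\beta\big)\,\Gamma\big(\frac{2n}{p^*}+1-\beta\big)}
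{\Gamma^2(n+1)\,\big(\frac2p\big)^{\frac{2n}p+1+\beta}\big(\frac2{p^*}\big)^{\frac{2n}{p^*}+1-\beta}}.
\end{equation}
\end{Thm}

The nonzero eigenvalues of $\Lop^*_\mu\Lop$ are quotients $\Lambda_{n,m}$ of one-dimensional integrals, and the difficulty lies in their behavior as $n+m\to\infty$. In \cite[\S5]{BL} this is handled by cases. When both indices grow, Laplace's method is used with a critical point that may drift to an endpoint; this calls for a rescaling, uniform majorants, and a five-part splitting of an error integral. When one index stays fixed, a version of Watson's lemma is used.

We replace both arguments with one comparison.
\begin{itemize}
\item[(A)] By Cauchy's mean value theorem, the integrands defining $\Lambda_{n,m}$ are, apart from the weight, powers of a single normalized monomial $s^n(1-s)^m$, with a variable exponent.
\item[(B)] The exponent may be frozen at $s=n/(n+m)$. The error is controlled by the variance of a Beta distribution, which is $O(1/(n+m))$ however the indices are balanced.
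\end{itemize}
Only Beta integrals then remain. The outcome is Theorem \ref{T:asymp}, a uniform asymptotic formula with an error term, which contains all three limits computed in \cite[\S5]{BL}.

Theorem \ref{T:main} was preceded by Hansson's boundedness theorem \cite{Han} for complex ellipsoids and $q=0$. Chatterjee \cite{Cha} later proved boundedness for $q=0$ on a larger class than $\RR$, by a variant of the asymptotic analysis in \cite{BL}; we return to this in \S\ref{S:conc}. On the model hypersurfaces $\operatorname{Im}\zeta_2=|\zeta_1|^\gamma$, Barrett and Edholm \cite{BE} found exact Gamma quotients of the type \eqref{E:lambda} and obtained their limits from Stirling's formula; see also Edholm and Shelah \cite{ES}. The estimate in (B) adapts the second-moment argument of Bernstein and Popoviciu for Bernstein polynomials \cite{Pop}.

The paper is arranged as follows. In \S\ref{S:geo} we parametrize the boundary, and in \S\ref{S:Lt} we diagonalize $\Lop^*_\mu\Lop$. The parameter $s$ and the formulas in these two sections are due to Barrett and Lanzani. We derive them afresh, so that no result of \cite{BL} is assumed. The new argument and the proof of Theorem \ref{T:main} are in \S\ref{S:as}, and \S\ref{S:conc} records two by-products.

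\section{Geometric preliminaries}\label{S:geo}

Let $(r_1,r_2)=(r_1,\phi(r_1))$ with $0<r_1<b_1$, and note that $\phi'(r_1)<0$. The tangent to the graph of $\phi$ at this point is the line $u_1x_1+u_2x_2=1$, where
\[
u=(u_1,u_2)=\frac{(-\phi',1)}{\phi-r_1\phi'}.
\]
Concavity gives
\begin{equation}\label{E:support}
u_1|w_1|+u_2|w_2|\le1\quad\text{for }w\in\overline D;
\end{equation}
in particular $0<u_j\le1/b_j$. Define $s$ by
\begin{equation}\label{E:s}
s=u_1r_1,\qquad 1-s=u_2r_2.
\end{equation}
Then $s/(1-s)=|\phi'|\,r_1/r_2$, and hence
\[
d\log\frac{r_1}{r_2}=\frac{d\log r_1}{1-s}.
\]
Taking the logarithmic derivative of $s/(1-s)$, we obtain
\begin{equation}\label{E:p}
p:=\frac{d\log(s/(1-s))}{d\log(r_1/r_2)}=1+(1-s)\frac{r_1\phi''}{\phi'}>1.
\end{equation}
The last two displays yield the basic relations
\begin{equation}\label{E:ode}
\frac{d\log r_1}{ds}=\frac1{ps},\qquad
\frac{d\log r_2}{ds}=-\frac1{p(1-s)}.
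\end{equation}
So $s$ increases with $r_1$. Since $s\le r_1/b_1$ and $1-s\le r_2/b_2$, it extends to a homeomorphism of the closed graph onto $[0,1]$. From now on $r_j$, $u_j$ and $p$ are regarded as functions of $s$.

The number \eqref{E:p} is the osculating exponent. Indeed, at a given point $(r_1,r_2)$ the pairs $(\phi',\phi'')$ and $(s,p)$ determine each other. On the curve $A_1r_1^P+A_2r_2^P=1$ we have $s=A_1r_1^P$ and $1-s=A_2r_2^P$, so that \eqref{E:p} equals $P$. Second-order contact therefore holds exactly when $P=p$, $A_1=s/r_1^p$ and $A_2=(1-s)/r_2^p$.

The hypothesis \eqref{E:ends} enters only through the next lemma.

\begin{Lem}\label{L:ends}
For $D\in\RR$, the functions
\[
p,\qquad |u|,\qquad \frac{r_1r_2}{u_1u_2}\,s^{1-2/p_1}(1-s)^{1-2/p_2}
\]
extend to positive continuous functions on $[0,1]$, with $p(0)=p_1$ and $p(1)=p_2$.
\end{Lem}

\begin{proof}
Integrating the estimate on $\eps_1''$ gives $\eps_1'(r)=o(r^{p_1-1})$. Thus, as $r_1\to0$,
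\[
\phi'\sim-c_2p_1r_1^{p_1-1},\qquad \phi''\sim-c_2p_1(p_1-1)r_1^{p_1-2}.
\]
It follows that $p\to p_1$, that $u\to(0,1/b_2)$, and that $s\sim(c_2p_1/b_2)r_1^{p_1}$. So $r_1/u_1=r_1^2/s$ is asymptotic to a positive multiple of $s^{2/p_1-1}$, while $r_2/u_2\to b_2^2$. This settles the endpoint $s=0$. Interchanging the coordinates replaces $\phi$ by $\phi^{-1}$ and $s$ by $1-s$, and preserves $p$ by \eqref{E:p}. This settles $s=1$.
\end{proof}

\section{The Leray kernel, boundary measures and eigenvalues}\label{S:Lt}

Write $\zeta_j=r_j(s)e^{i\theta_j}$. Then $(s,\theta_1,\theta_2)$ are positively oriented coordinates on $bD$ off the axes. Put
\[
d\mu_0=\frac1{4\pi^2}\,ds\,d\theta_1\,d\theta_2.
\]
At such a boundary point $\dee\rho=h\eta$, where $h>0$ and
\[
\eta=u_1e^{-i\theta_1}d\zeta_1+u_2e^{-i\theta_2}d\zeta_2;
\]
thus $|\nabla\rho|=2h|u|$. Because $u_1dr_1+u_2dr_2=0$, we have
\[
\iota^*\eta=i\big(s\,d\theta_1+(1-s)\,d\theta_2\big).
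\]
Since $\deebar\dee\rho=d\dee\rho$, it follows that
\begin{equation}\label{E:num}
\iota^*(\dee\rho\w\deebar\dee\rho)=h^2\,\iota^*\eta\w d(\iota^*\eta)=-h^2\,ds\w d\theta_1\w d\theta_2.
\end{equation}
Also $\eta\bullet\zeta=1$, so \eqref{E:Lop} becomes
\begin{equation}\label{E:ker}
\Lop f(w)=\int_{bD}\frac{f\,d\mu_0}{(1-u_1e^{-i\theta_1}w_1-u_2e^{-i\theta_2}w_2)^2}.
\end{equation}

Next we identify the measures of order $q$. From \eqref{E:levi} and \eqref{E:num},
\[
|\levi|\,d\sigma=\frac{ds\,d\theta_1\,d\theta_2}{4|u|^2}.
\]
By \eqref{E:ode}, $dr_1=ds/(pu_1)$ and $dr_2=-ds/(pu_2)$, so
\[
d\sigma=r_1r_2\sqrt{dr_1^2+dr_2^2}\;d\theta_1\,d\theta_2
=\frac{|u|}p\,\frac{r_1r_2}{u_1u_2}\,ds\,d\theta_1\,d\theta_2.
\]
Now $|\levi|^{1-q}d\sigma=(|\levi|\,d\sigma)^{1-q}(d\sigma)^q$. By Lemma \ref{L:ends}, a measure of order $q$ is therefore $d\mu=\omega\,d\mu_0$ with
\begin{equation}\label{E:omega}
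\omega(s)=\chi(s)\,s^{\beta_1}(1-s)^{\beta_2},\qquad
\beta_j=q\Big(\frac1{p_j}-\frac1{p_j^*}\Big),
\end{equation}
where $\chi$ is positive and continuous on $[0,1]$. Condition \eqref{E:q} says that $|\beta_1|,|\beta_2|<1$, that is, that $\omega$ and $1/\omega$ are integrable.

For integers $n,m\ge0$ let
\[
B_{n,m}=\int_0^1s^n(1-s)^m\,ds=\frac{n!\,m!}{(n+m+1)!}
\]
and
\begin{equation}\label{E:Lam}
\Lambda_{n,m}=\frac1{B_{n,m}^2}\int_0^1r_1^{2n}r_2^{2m}\,\omega\,ds\int_0^1u_1^{2n}u_2^{2m}\,\frac{ds}\omega.
\end{equation}
We take the boundary values of $\Lop f$ to be the limit of $\Lop f(t\,\cdot)$ in $L^2(bD,\mu)$ as $t\uparrow1$. Formula \eqref{E:svd} below shows that this gives the operator defined in \cite{BL} by summing Fourier pieces.

\begin{Prop}\label{P:diag}
Let $d\mu=\omega(s)\,d\mu_0$ with $\omega>0$ and with $\omega$, $1/\omega$ integrable, and suppose that the numbers $\Lambda_{n,m}$ are bounded. Then $\Lop$ is bounded on $L^2(bD,\mu)$, with $\|\Lop\|^2=\sup\Lambda_{n,m}$. The operator $\Lop^*_\mu\Lop$ has an orthogonal basis of eigenfunctions. Its essential spectrum consists of $0$ and the subsequential limits of $\Lambda_{n,m}$ as $n+m\to\infty$.
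\end{Prop}

\begin{proof}
Set
\[
\tau_{n,m}=\zeta_1^n\zeta_2^m,\qquad
\kappa_{n,m}=\frac{u_1^nu_2^m}{B_{n,m}\,\omega}\,e^{i(n\theta_1+m\theta_2)}.
\]
Each of these two families is orthogonal in $L^2(bD,\mu)$, and we have $\|\kappa_{n,m}\|^2\|\tau_{n,m}\|^2=\Lambda_{n,m}$.

Let $f\in L^2(bD,\mu)$. Then $f\in L^1(\mu_0)$, because $1/\omega$ is integrable. We expand the kernel in \eqref{E:ker} by means of
\[
(1-x-y)^{-2}=\sum_{n,m\ge0}\frac{x^ny^m}{B_{n,m}}.
\]
By \eqref{E:support} the expansion converges uniformly for $w\in t\overline D$, $t<1$. Hence
\[
\Lop f(t\,\cdot)=\sum_{n,m\ge0}t^{n+m}\langle f,\kappa_{n,m}\rangle\,\tau_{n,m}.
\]
By Bessel's inequality,
\[
\sum|\langle f,\kappa_{n,m}\rangle|^2\|\tau_{n,m}\|^2\le\|f\|^2\sup\Lambda_{n,m}.
\]
So we may let $t\uparrow1$, obtaining the bounded operator
\begin{equation}\label{E:svd}
\Lop f=\sum_{n,m\ge0}\langle f,\kappa_{n,m}\rangle\,\tau_{n,m}.
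\end{equation}
Consequently $\Lop^*_\mu\Lop\,\kappa_{n,m}=\Lambda_{n,m}\kappa_{n,m}$, and $\Lop^*_\mu\Lop$ vanishes on the orthogonal complement of the $\kappa_{n,m}$. That complement contains $e^{-ik\theta_1}$ for all $k\ge1$, so it is infinite-dimensional. Finally, the essential spectrum of a bounded diagonal operator is the set of limits of its eigenvalues along sequences of distinct basis vectors.
\end{proof}

\section{Uniform asymptotics in $\RR$}\label{S:as}

In this section $D$ and $\mu$ are as in Theorem \ref{T:main}, and constants may depend on $D$ and $\mu$ but not on $n$, $m$ or $s$. Put
\[
a(s)=2/p(s),\qquad\text{so that}\qquad 2-a(s)=2/p^*(s).
\]
By Lemma \ref{L:ends} there is $\delta>0$ such that $a$ and $2-a$ take their values in $K=[2\delta,2-2\delta]$. Let $\Omega$ be the sum of the moduli of continuity of $a$ and $\chi$ on $[0,1]$.

For integers $k\ge0$ and for $x>0$, $\beta>-1$, define
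\[
g_k(x,\beta)=\Big(\frac ek\Big)^{xk}\,\frac{\Gamma(xk+1+\beta)}{x^{xk+1+\beta}},
\]
where the first factor is $1$ if $k=0$. Stirling's formula, in the form
\[
\Gamma(y+1+\beta)=\sqrt{2\pi}\,y^{y+\beta+1/2}e^{-y}\big(1+O(1/y)\big)\qquad(y\to\infty),
\]
shows that for fixed $\beta$, uniformly for $x\in[\delta,2]$,
\begin{equation}\label{E:stir}
g_k(x,\beta)=\sqrt{2\pi/x}\;k^{\beta+1/2}\big(1+O(1/k)\big).
\end{equation}
For $x\in K$ and $|\beta|<1$ set
\[
\ell_k(x,\beta)=\frac{g_k(x,\beta)\,g_k(2-x,-\beta)}{g_k(1,0)^2},\qquad
\ell_\infty(x)=\frac1{\sqrt{x(2-x)}}.
\]
By \eqref{E:stir}, $\ell_k(\cdot,\beta)\to\ell_\infty$ uniformly on $K$. The factors $e/k$ cancel in $\ell_k$, so
\begin{equation}\label{E:match}
\ell_k(2/p_j,\beta_j)=\lambda_{p_j,q,k},\qquad
\ell_\infty(2/p)=\frac{\sqrt{pp^*}}2.
\end{equation}

\begin{Thm}\label{T:asymp}
Let $N=n+m\ge1$, $s_0=n/N$ and $a_0=a(s_0)$. Then
\[
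\Lambda_{n,m}=\frac{\ell_n(a_0,\beta_1)\,\ell_m(a_0,\beta_2)}{\ell_\infty(a_0)}
\Big(1+O\big(N^{-1}+\Omega(N^{-1/2})\big)\Big).
\]
\end{Thm}

\begin{proof}[Proof of Theorem \ref{T:main}, assuming Theorem \ref{T:asymp}]
The functions $\ell_k(\cdot,\beta_j)$ are continuous and converge uniformly on $K$, so they are uniformly bounded. Hence the $\Lambda_{n,m}$ are bounded, and Proposition \ref{P:diag} applies.

Any sequence of indices with $N\to\infty$ has a subsequence along which $s_0$ converges to some $s\in[0,1]$ and each of $n$, $m$ is constant or tends to infinity. We read off the limit of $\Lambda_{n,m}$ from Theorem \ref{T:asymp} and \eqref{E:match}.
\begin{itemize}
\item If $n,m\to\infty$, the limit is $\ell_\infty(a(s))=\sqrt{p(s)p^*(s)}/2$.
\item If $n$ is constant, then $s=0$ and the limit is $\lambda_{p_1,q,n}$.
\item If $m$ is constant, then $s=1$ and the limit is $\lambda_{p_2,q,m}$.
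\end{itemize}
All of these values occur. For the first kind, given $s\in[0,1]$, take $n=\lfloor sk+\sqrt k\rfloor$ and $m=\lfloor(1-s)k+\sqrt k\rfloor$ with $k\to\infty$. This proves \eqref{E:spec}.
\end{proof}

We turn to the proof of Theorem \ref{T:asymp}. Let
\[
F(s)=\frac{s^n(1-s)^m}{s_0^n(1-s_0)^m}\qquad(0^0=1).
\]
On $(0,1)$ we have $(\log F)'=N(s_0-s)/(s(1-s))$. This vanishes only at $s_0$, and $0<F\le F(s_0)=1$.

\begin{Lem}\label{L:mvt}
There is a function $\alpha$, continuous on $(0,1)\setminus\{s_0\}$, such that each $\alpha(s)$ is a value taken by $a$ strictly between $s_0$ and $s$, and
\begin{equation}\label{E:exact}
\Lambda_{n,m}=\frac{\int_0^1F^{\alpha}\,\omega\,ds\ \int_0^1F^{2-\alpha}\,\omega^{-1}\,ds}
{\big(\int_0^1F\,ds\big)^2}.
\end{equation}
\end{Lem}

\begin{proof}
Let $R=r_1^{2n}r_2^{2m}$. It is continuous and positive at $s_0$, even when $n$ or $m$ is zero. Define $\alpha$ by $R=R(s_0)F^\alpha$. By \eqref{E:ode},
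\[
(\log R)'=a\Big(\frac ns-\frac m{1-s}\Big)=a\,(\log F)',
\]
so Cauchy's mean value theorem gives $\alpha(s)=a(t)$ for some $t$ between $s_0$ and $s$. By \eqref{E:s}, $u_1^{2n}u_2^{2m}=s^{2n}(1-s)^{2m}/R$. When we substitute in \eqref{E:Lam}, the constants $R(s_0)$ and $s_0^n(1-s_0)^m$ cancel, leaving \eqref{E:exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:asymp}]
Let $v(s)=s^{\beta_1}(1-s)^{\beta_2}$. For a constant exponent $x>0$, Euler's Beta integral gives
\begin{equation}\label{E:beta}
J(x;\beta_1,\beta_2):=\int_0^1F^xv\,ds
=\frac{g_n(x,\beta_1)\,g_m(x,\beta_2)}{g_N(x,1+\beta_1+\beta_2)}.
\end{equation}
We abbreviate this to $J(x)$. For fixed $\beta>-1$, the ratio $g_k(\delta,\beta)/g_k(x,\beta)$ lies between positive constants for all $k\ge0$ and $x\in K$. This follows from \eqref{E:stir} for large $k$, and from continuity for the remaining $k$. Therefore
\begin{equation}\label{E:comp}
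J(\delta)\le CJ(a_0).
\end{equation}

We now freeze the exponent. For $x,y\ge2\delta$ we have
\[
|F^x-F^y|\le|x-y|\,F^{2\delta}\log(1/F)\le\delta^{-1}|x-y|\,F^\delta.
\]
Lemma \ref{L:mvt} gives $|\alpha(s)-a_0|\le\Omega(|s-s_0|)$. Moreover, for $d\ge0$,
\[
\Omega(d)\le\lceil d\sqrt N\,\rceil\,\Omega(N^{-1/2})\le(1+Nd^2)\,\Omega(N^{-1/2}).
\]
Hence
\begin{equation}\label{E:point}
\big|\chi F^\alpha-\chi(s_0)F^{a_0}\big|\le C\,\Omega(N^{-1/2})\big(1+N(s-s_0)^2\big)F^\delta.
\end{equation}
The probability measure $F^\delta v\,ds/J(\delta)$ is the Beta distribution with parameters $X=\delta n+1+\beta_1$ and $Y=\delta m+1+\beta_2$. Its mean and variance are
\[
\frac X{X+Y}=s_0+O(1/N),\qquad
\frac{XY}{(X+Y)^2(X+Y+1)}\le\frac1{4\delta N}.
\]
Thus $\int_0^1N(s-s_0)^2F^\delta v\,ds\le CJ(\delta)$. Integrating \eqref{E:point} against $v\,ds$ and using \eqref{E:comp}, we find that
\begin{equation}\label{E:frozen}
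\int_0^1F^\alpha\omega\,ds=\chi(s_0)\,J(a_0;\beta_1,\beta_2)\big(1+O(\Omega(N^{-1/2}))\big).
\end{equation}

The same argument applies with $a$, $\alpha$, $\chi$, $\beta_j$ replaced by $2-a$, $2-\alpha$, $1/\chi$, $-\beta_j$, since $-\beta_j>-1$ and $1/\chi$ has modulus of continuity $O(\Omega)$. We insert both estimates in \eqref{E:exact} and use \eqref{E:beta}. With $\beta=\beta_1+\beta_2$, the result is that $\Lambda_{n,m}$ equals $1+O(\Omega(N^{-1/2}))$ times
\begin{multline*}
\frac{J(a_0;\beta_1,\beta_2)\,J(2-a_0;-\beta_1,-\beta_2)}{J(1;0,0)^2}\\
=\ell_n(a_0,\beta_1)\,\ell_m(a_0,\beta_2)\,
\frac{g_N(1,1)^2}{g_N(a_0,1+\beta)\,g_N(2-a_0,1-\beta)}.
\end{multline*}
By \eqref{E:stir}, the last fraction is $\sqrt{a_0(2-a_0)}\,(1+O(1/N))$.
\end{proof}

\section{Closing remarks}\label{S:conc}

\begin{itemize}

\item[(A)] The companion result \cite[Theorem 2]{BL} on $\Aop_\mu=\Lop^*_\mu-\Lop$ follows as well. By \eqref{E:svd}, this operator preserves the mutually orthogonal spaces spanned by the pairs $\kappa=\kappa_{n,m}$, $\tau=\tau_{n,m}$, and it vanishes on their common orthogonal complement. Since $\langle\tau,\kappa\rangle=1$,
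\[
\Aop_\mu\kappa=\kappa-\|\kappa\|^2\tau,\qquad \Aop_\mu\tau=\|\tau\|^2\kappa-\tau.
\]
The eigenvalues on the span are thus $\pm i\sqrt{\Lambda_{n,m}-1}$. (If $\kappa$ and $\tau$ are parallel, then $\Lambda_{n,m}=1$ and $\Aop_\mu$ vanishes there.) So $\Aop_\mu$ has an orthogonal basis of eigenfunctions. Its essential spectrum consists of $0$ and the numbers $\pm i\sqrt{\lambda-1}$, with $\lambda$ a nonzero point of \eqref{E:spec}.

\medskip

\item[(B)] For the measure $\mu_0$, boundedness needs neither Stirling's formula nor any limiting behavior of $p$ at the axes.

\begin{Prop}\label{P:mu0}
Let $D$ be as in \eqref{E:D}, but without the hypothesis \eqref{E:ends}. If $p$ and $p^*$ are bounded on $(0,1)$, then on $L^2(bD,\mu_0)$
\[
\|\Lop\|^2\le\max\{1,\tfrac12\sup p\}\,\max\{1,\tfrac12\sup p^*\}.
\]
\end{Prop}

\begin{proof}
Proposition \ref{P:diag} and Lemma \ref{L:mvt} do not use \eqref{E:ends}, and we apply them with $\omega=1$. Here $\Lambda_{0,0}=1$, so let $N\ge1$. Since $\log F$ is concave and $F(s_0)=1$, for $0<t\le1$ we have $F(s)^t\le F(s_0+t(s-s_0))$. Hence
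\[
\int_0^1F^t\,ds\le t^{-1}\int_0^1F\,ds.
\]
Now $F^\alpha\le F^{t_1}$ and $F^{2-\alpha}\le F^{t_2}$, where $t_1=\min\{1,\inf2/p\}$ and $t_2=\min\{1,\inf2/p^*\}$. By \eqref{E:exact}, $\Lambda_{n,m}\le1/(t_1t_2)$.
\end{proof}

For $C^1$-smooth domains of this kind, Chatterjee \cite[Theorem 1.4]{Cha} shows that $\Lop$ is bounded on $L^2(bD,\mu_0)$ if $p$ extends continuously to $[0,1]$ with values in $(1,\infty)$, and unbounded if $p$ or $p^*$ is unbounded. (The conditions are phrased there in terms of principal curvatures.) Proposition \ref{P:mu0} covers the intermediate case, which that paper leaves undecided. Convex Reinhardt domains are also treated in Shelah's dissertation \cite{She}, which we have not been able to consult, so we claim no priority for this proposition.

\end{itemize}

\begin{thebibliography}{Han}

\bibitem[BE]{BE} D. E. Barrett and L. D. Edholm, {\em High frequency behavior of the Leray transform: model hypersurfaces and projective duality}, Indiana Univ. Math. J. (2024); arXiv:2111.13954.

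\bibitem[BL]{BL} D. E. Barrett and L. Lanzani, {\em The spectrum of the Leray transform for convex Reinhardt domains in $\C^2$}, J. Funct. Anal. {\bf 257} (2009), 2780--2819; arXiv:0710.0183.

\bibitem[Cha]{Cha} A. Chatterjee, {\em The Laplace and Leray transforms on some (weakly) convex domains in $\C^2$}, arXiv:2405.12753.

\bibitem[ES]{ES} L. D. Edholm and Y. Shelah, {\em The Leray transform: distinguished measures, symmetries and polygamma inequalities}, arXiv:2401.17490.

\bibitem[Han]{Han} T. Hansson, {\em On Hardy spaces in complex ellipsoids}, Ann. Inst. Fourier (Grenoble) {\bf 49} (1999), 1477--1501.

\bibitem[Pop]{Pop} T. Popoviciu, {\em Sur l'approximation des fonctions continues d'une variable r\'eelle par des polynomes}, Ann. Sci. Univ. Jassy {\bf 28} (1942), 208.

\bibitem[She]{She} Y. Shelah, {\em A spectral exploration of the Leray transform in two different settings in $\C^2$}, Ph.D. thesis, University of Michigan, 2021.

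\end{thebibliography}

\end{document}
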